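# Wegner's conjecture: a short proof of the 64-rectangle theorem, and gaps approaching 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, without case analysis, that there are 64 axis-parallel rectangles with packing number 16 and piercing number 32. The same argument gives families whose piercing–packing ratio and LP gap both equal 5/2 − 1/m. Its only ingredient is a two-line fact about prefixes and suffixes of an interval. Applied to a tiling of a square, the same fact raises the best known lower bound on both ratios from 5/2 to 4.

## 1. Introduction

Rectangles are closed and axis-parallel. A *packing* is a set of pairwise disjoint rectangles. For a finite family of rectangles, let

- ν be the largest size of a packing;
- τ be the least number of points meeting every rectangle;
- α\* be the largest total weight of a nonnegative weighting in which the rectangles through any point weigh at most 1.

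Thus α\* is the value of the standard (point, or clique) LP relaxation, and ν ≤ α\* ≤ τ. If there are n rectangles and no point lies in more than d of them, uniform weights give

$$\tau\ \ge\ \alpha^*\ \ge\ n/d. \tag{1}$$

### Previous results

Wegner [7] conjectured that τ ≤ 2ν − 1. Ajwani, Gajjala, Raman and Ray [1] disproved this, at first with a very large computer-assisted example.

Bal [2] gave 64 rectangles with ν = 16 and τ ≥ 32. He also gave a recursive family $P_r$ for which α\*/ν and τ/ν tend to 5/2. His proofs use two systems of Hall conditions and four mutually recursive weightings.

The simplest proof I know of is in the revised version of [1]. It obtains the 64 rectangles and the ratio 5/2 − 1/m by crossing horizontal and vertical "packages" of five-cycles. Its main step bounds the packings that use a given set of "ports" of a package. This is checked by cases on the set of ports for the 64 rectangles, and by cases on the position of a block of ports in general. That paper also shows that the LP gap is at most 3 on triangle-free families.

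The best lower bound I know of for either ratio is 5/2 − ε. Rao, Eom and Kim [6] prove the upper bound τ = O(ν log log ν log log log ν).

### What is new

The main theorem is the following. Its case m = 2 is the counterexample with 64 rectangles, ν = 16 and τ = 32.

**Theorem 1.** *For every m ≥ 1 there is a family of 4m(5m − 2) rectangles, no three with a common point, such that*

$$\nu=4m^2,\qquad \alpha^*=\tau=2m(5m-2).$$

*In particular, α\*/ν = τ/ν = 5/2 − 1/m.*

The new part here is the proof. The family is a symmetric variant of the one in [1], and for m = 2 it has the same intersection graph as in [1] and [2]. Crossing rows with columns and counting cells also comes from those papers. I replace their main step by one exchange, which splits a row into two halves, and a two-line lemma applied to each half. No ports, Hall's theorem, recursion or case analysis are needed. **Section 2 is the whole proof.**

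The same lemma gives a stronger result, which to my knowledge is new. Its construction needs no five-cycle gadget.

**Theorem 2.** *For every t ≥ 2 there is a family of $(4t-3)t^{2t}$ rectangles with $\nu\le t^{2t}$ in which no point lies in more than t + 2 rectangles. Hence*

$$\frac{\tau}{\nu}\ \ge\ \frac{\alpha^*}{\nu}\ \ge\ \frac{4t-3}{t+2}\ \longrightarrow\ 4 .$$

Section 3 proves this and extends Bal's interpolation theorem from [1, 5/2) to [1, 4). Bal's two remaining theorems concern his particular family $P_r$. For completeness, Section 4 reproves them as well.

## 2. Proof of Theorem 1

The idea of cutting parallel segments at staggered points goes back to Caoduro, Cslovjecsek, Pilipczuk and Węgrzycki [4]. We use it in the following form.

**Lemma 3.** *Let S ⊆ {1, …, t}. For each i ∈ S choose the prefix [0, i] or the suffix [i, t], taking the prefix if i = t. Then the union of the chosen intervals has length at least |S|.*

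*Proof.* Suppose a prefixes and b suffixes are chosen. Intervals of the same kind have distinct positive integer lengths, so the union covers the first a and the last b unit intervals of [0, t]. These are all different, because a + b = |S| ≤ t. ∎

**Construction.** Divide the square $[-m,m]^2$ into $4m^2$ unit cells. In each row of cells, take m disjoint closed horizontal bands lying strictly between the row's two horizontal grid lines. In band i place these rectangles, omitting $A_m$ and $D_m$:

| | $A_i$ | $B_i$ | $C_i$ | $D_i$ | $E_i$ |
|---|---|---|---|---|---|
| x-range | [−m, −i] | [−i, 0] | [0, i] | [i, m] | [−i, i] |
| part of the band | full height | top third | top third | full height | bottom third |

For i < m the rectangles touch in the five-cycle $A_iB_iC_iD_iE_i$. In band m, only $B_m$ and $C_m$ touch. For m = 2, one row looks like this:

```
-2      -1       0       1       2
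 +---------------+---------------+
 |      B2       |      C2       |
 +---------------+---------------+
                                     band 2
 +-------------------------------+
 |              E2               |
 +-------------------------------+

 +-------+-------+-------+-------+
 |       |  B1   |  C1   |       |
 |       +-------+-------+       |
 |  A1   |    (empty)    |  D1   |   band 1
 |       +---------------+       |
 |       |      E1       |       |
 +-------+---------------+-------+
```

Call these 2m(5m − 2) rectangles *horizontal*. Add their mirror images in the diagonal x = y, and call those *vertical*.

**Piercing.** No point lies in three horizontal rectangles. Two horizontal rectangles meet only on a vertical grid line, and the vertical rectangles avoid those lines. The same holds with the directions exchanged. So no point lies in three rectangles, and (1) gives τ ≥ α\* ≥ 2m(5m − 2).

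**Packing.** Let I be a packing. Say that a rectangle *uses* a cell if it meets the cell's interior. A horizontal rectangle runs from left to right across each cell it uses, and a vertical one runs from bottom to top. So no cell is used by both a horizontal and a vertical member of I. By symmetry, the bound $|I|\le 4m^2$ follows from this claim:

> (∗) In each row, the horizontal members of I use at least as many cells as their number.

List these members. If $E_i$ is listed, then $A_i$ and $D_i$ are not, and at least one of $B_i,C_i$ is not. *Replace $E_i$ by a missing one of $B_i,C_i$.* This keeps the length of the list and uses no new cell.

After all replacements, the list has no $E_i$, at most one of $A_i,B_i$, and at most one of $C_i,D_i$, for each i. The x-ranges of $C_i$ and $D_i$ are [0, i] and [i, m], so Lemma 3 applies to the right half of the row. Its mirror image applies to the left half. Adding the two bounds proves (∗).

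The horizontal rectangles $B_i$ and $E_i$, over all bands and rows, form a packing of size $4m^2$. Hence $\nu=4m^2$. For m = 2 we now have 64 rectangles with ν = 16 and τ ≥ 32 > 2ν − 1.

**The exact value of τ.** In each band choose a rectangle that meets the diagonal, taking $E_m$ in band m. Pair it with its mirror image. The rest of the band is a path on four or two vertices, so it splits into touching pairs, and so does its mirror image. One point for each pair gives τ ≤ 2m(5m − 2). ∎

## 3. Proof of Theorem 2

Cut a rectangle into four closed parts at an interior point. A packing contains at most one of the four, while a typical point lies in only one. We superimpose many layers of such quadruples, so that the packing bound for one layer still holds for all the layers together.

### Layers

Fix integers k ≥ 2 and L ≥ 1, and consider the board $[0,k^L]^2$.

- For 0 ≤ ℓ ≤ L, divide the board into a grid of $k^L$ *bricks of level ℓ*, of width $k^{L-\ell}$ and height $k^{\ell}$.
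- For 1 ≤ ℓ ≤ L, divide it into a grid of $k^{L-1}$ *boxes of layer ℓ*, of width $k^{L-\ell+1}$ and height $k^{\ell}$.

A box of layer ℓ consists of k bricks of level ℓ − 1, its *rows*. It also consists of k bricks of level ℓ, its *columns*. These divide the box into k × k cells. A *piece* of the box is a rectangle made of these cells. It *occupies* the rows and columns of its cells. Two rectangles *overlap* if their interiors meet.

Grids of equal-area boxes of many shapes are familiar from ε-net lower bounds [5]. The next lemma is a non-recursive counterpart of Bal's observation that his two Hall conditions survive a crossing step.

**Lemma 4.** *Choose some pieces in each box. Suppose that*

1. *whenever n pieces are chosen in a box, they occupy at least n of its columns and at least n of its rows;*
2. *pieces chosen in different layers do not overlap.*

*Then at most $k^L$ pieces are chosen.*

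*Proof.* Call a brick of level ℓ *blocked* if some chosen piece from a layer at most ℓ overlaps it and spans its whole width. Consider a box with n chosen pieces, ρ blocked rows and γ blocked columns. We claim that

$$\gamma\ \ge\ \rho+n .$$

If ρ = 0, this holds because every occupied column is blocked. Suppose ρ > 0. A piece that blocks a row comes from an earlier layer, spans the width of the box, and overlaps every cell of that row. Hence γ = k. By condition 2, the n pieces avoid the blocked rows, so condition 1 gives n ≤ k − ρ. This proves the claim.

Sum the claim over the boxes of layer ℓ. From level ℓ − 1 to level ℓ, the number of blocked bricks grows by at least the number of pieces chosen in layer ℓ. It starts at 0 and never exceeds $k^L$. ∎

### The family

Take $k=t^2$ and L = t. Divide a k × k square into a t × t array of *blocks* of side t. Label the blocks with 1, …, t as a Latin square, so that each label occurs once in each row and each column of blocks.

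Cut each block with label i < t into four closed *tiles*, by the horizontal and vertical lines through the point (i, i), measured from its lower left corner. A block with label t is a single tile. This gives t(4t − 3) tiles.

Stretch a copy of this tiling onto every box of every layer, and remove from each tile the boundary of its box. The number of tiles is

$$L\,k^{L-1}\,t(4t-3)=(4t-3)\,t^{2t}.$$

**Packing.** The tiles of a block share its cut point, so a packing has at most one tile from each block. In a column of blocks the labels are distinct. Measured in cells from the left side of its block, a tile with label i has x-range [0, i] or [i, t]. By Lemma 3, the packing's tiles in that column of blocks occupy at least as many columns of the box as their number.

Sum over the columns of blocks, and argue in the same way for rows. This gives condition 1 of Lemma 4. Condition 2 holds for any packing. So $\nu\le k^L=t^{2t}$.

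**Depth.** Within one layer, a point lies in at most 1, 2 or 4 tiles, according as it lies on 0, 1 or 2 of the lines separating that layer's columns and rows.

A line separating columns runs along box boundaries in every later layer, so it misses all later tiles. Likewise, a line separating rows misses all earlier tiles. Hence, among the layers covering a given point, the point can be on a column line only in the last, and on a row line only in the first. It therefore lies in at most max(L + 2, 4) = t + 2 tiles.

**Closing the tiles.** Choose a common point for each intersecting pair of tiles. Shrink each tile slightly to a closed rectangle that keeps its chosen points. The intersection graph is unchanged and the depth does not increase. Now (1) gives Theorem 2. ∎

The ratio exceeds 5/2 at t = 6 and exceeds 3 at t = 10. The intersection graphs also have clique number ω ≤ t + 2 and chromatic number at least 4t − 3. The earlier constructions I know give chromatic number about 3ω; see the account of the Krawczyk–Walczak bound in [3].

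**Corollary 5.** *Every rational s ∈ [1, 4) equals α\*/ν for some family of rectangles, and equals τ/ν for some family.*

*Proof.* We pad as in [2]. For s = 1, take one rectangle. Otherwise, Theorem 2 gives a family with ν = a whose value b of α\* (or of τ) exceeds sa. The number b is rational, being the optimum of a rational LP or an integer. Choose positive integers M, N with N/M = (b − sa)/(s − 1). Then M separated copies of the family and N isolated rectangles have ratio (Mb + N)/(Ma + N) = s. ∎

## 4. Bal's recursive family

This section is not needed for Theorems 1 and 2. Bal proved that $\alpha^*(P_3)/\nu(P_3)\ge 73/32$, and that both ratios for $P_r$ tend to 5/2. The following statement implies both results; at r = 3 its lower bound is 74/32.

**Theorem 6.** *For r ≥ 2,*

$$\frac52-\frac34\,2^{-2^{r-2}}\ \le\ \frac{\alpha^*(P_r)}{\nu(P_r)}\ \le\ \frac{\tau(P_r)}{\nu(P_r)}\ \le\ \frac52 .$$

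**Definition of the family.** Put $L=2^r$ and $q=4^L$. The family $P_r$ comes with q vertical and q horizontal marker lines. Represent their $q^2$ crossing points by the unit squares of a q × q board. The *footprint* of a rectangle is the union of the squares whose points it contains.

The family $P_0$ has the intersection graph of one row of Section 2 with m = 2. Its footprints are:

| | column 0 | column 1 | column 2 | column 3 |
|---|---|---|---|---|
| row 3 | $E_2$ | $E_2$ | $E_2$ | $E_2$ |
| row 2 | $B_2$ | $B_2$ | $C_2$ | $C_2$ |
| row 1 | | $B_1$ | $C_1$ | $D_1$ |
| row 0 | $A_1$ | $E_1$ | $E_1$ | $D_1$ |

The family $P_{r+1}$ consists of q stretched copies of $P_r$ in disjoint thin horizontal strips, together with their mirror images. A horizontal copy of a rectangle R runs across the j-th vertical strip if R meets the j-th vertical marker, and misses that strip otherwise. The new markers are the copies of the horizontal markers and their mirror images.

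*Proof of Theorem 6.* On footprints, one step stretches the board horizontally by the factor q, stacks q copies, and adds the mirror image. Stretching sends layer ℓ to layer ℓ of the new board, and mirroring sends that to layer 2L + 1 − ℓ. By induction, in the notation of Section 3 with k = 4:

- $P_r$ has one copy of $P_0$ in each box, mirrored in the even layers;
- members of different copies meet exactly when their footprints overlap.

The second statement is inherited within a strip and is trivial for parallel strips. For perpendicular strips, both conditions say that each rectangle runs across the other's strip.

**Packing.** A packing in $P_0$ occupies enough columns by (∗). It has at most one member in each of rows 2 and 3, and at most two in the five-cycle. Two disjoint members of the five-cycle together occupy rows 0 and 1. So it also occupies enough rows, and Lemma 4 gives ν ≤ q. Layer 1 alone contains a packing of size q, so ν = q.

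**Lower bound.** We find a large triangle-free subfamily. Consider the layers 1, 3, …, 2a − 1. Keep a box of one of these layers if it passes through the upper halves of the boxes of every later layer in this list. These conditions restrict different base-4 digits of the y-coordinate. So, from the last layer to the first, the fractions of boxes kept are $1,\frac12,\dots,2^{1-a}$.

Let $H_a$ consist of the five-cycles of all kept boxes, together with the other three rectangles of each kept box of layer 1. Then

$$|H_a|=\frac q4\Big(5(2-2^{1-a})+3\cdot2^{1-a}\Big)=q\Big(\frac52-2^{-a}\Big).$$

Five-cycles lie in the lower halves of their boxes. So two members of $H_a$ that meet belong to the same box, and by the table they occupy no common column. A footprint from a later layer overlaps at most one column of that box. Therefore no third member of $H_a$, and no rectangle from a layer at least 2a, meets both.

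Take a = L/4 + 1 and b = L/4. The mirror image of $H_b$ lies in layers at least 2a, and the mirror image of $H_a$ lies in layers at least 2b. So $H_a$ together with the mirror image of $H_b$ is triangle-free. Giving its members weight 1/2 yields

$$\alpha^*\ \ge\ \frac q2\big(5-2^{-a}-2^{-b}\big)=q\Big(\frac52-\frac34\,2^{-L/4}\Big).$$

**Upper bound.** We recast Bal's pairing argument as a path decomposition, using his two patterns. Writing a cell as its column followed by its row, they are

$$S^0=\{00,02,03,11,12,20,21,22,30,33\},$$
$$S^1=\{00,03,10,11,12,21,23,31,32,33\}.$$

Each pattern contains a cell of every footprint of $P_0$. In $S^\delta$, row s and column s each have three cells if s ≡ δ (mod 2), and two otherwise.

Define the parity of a brick or box as that of the sum of the base-4 digits of the two coordinates of its lower left corner. Row s and column s of a box of parity δ then have parity δ + s. In each box of parity δ, mark the cells of $S^\delta$, mirrored in even layers.

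View a marked cell as an arc from its row to its column. A brick of level strictly between 0 and L has in-degree and out-degree 3 if it is even, and 2 if it is odd. So the arcs split into $10\cdot4^{L-1}=5q/2$ paths from level 0 to level L.

Along a path, the x-ranges of the bricks are nested decreasing and the y-ranges are nested increasing. So all its bricks, and hence all its marked cells, contain a common unit square. The marker points of these 5q/2 squares pierce $P_r$. ∎
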